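\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\newcommand{\T}{\mathfrak T}
\newcommand{\Dm}{\mathfrak D_{\rm m}}
\newcommand{\Dc}{\mathfrak D_{\rm c}}
\newcommand{\dt}{\Delta t}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\scal}[1]{[\![#1]\!]}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\uw}{\underline w}
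\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[DDFV on general meshes for hyperbolic-parabolic equations]
{Discrete duality finite volume schemes on general meshes for doubly nonlinear hyperbolic-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreianov, Bendahmane and Karlsen proved that discrete duality finite volume (DDFV) schemes converge to the entropy solution of $\partial_tu+\Div\ff(u)-\Div\fa(\nabla A(u))=S$ when the mesh is orthogonal and $\fa(\xi)$ is parallel to $\xi$. We show that the result becomes false if either assumption is dropped. We then introduce a local correction of the diffusive fluxes which removes both. The corrected schemes converge on general shape-regular meshes, in any dimension, for every monotone Leray--Lions flux $\fa$, every continuous $\ff$ and every continuous nondecreasing $A$. The convergence is uniform in time, and the gradients converge strongly if $\fa$ is strictly monotone. The original theorem is a particular case. The main new tool is an estimate, obtained with Muckenhoupt weights in the state variable, which prevents the discrete energy from concentrating on small sets of values.
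\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the approximation of the problem
\begin{equation}\label{eq:P}
\begin{cases}
\partial_tu+\Div\ff(u)-\Div\fa(\nabla A(u))=S&\text{in }Q=(0,T)\times\Om,\\
u|_{t=0}=u_0&\text{in }\Om,\\
u=0&\text{on }(0,T)\times\partial\Om,
\end{cases}
\end{equation}
in a bounded Lipschitz polyhedral domain $\Om\subset\R^d$, $d\ge2$. The data are measurable, with
\[
M:=\|u_0\|_{L^\infty(\Om)}+\int_0^T\|S(t)\|_{L^\infty(\Om)}\,dt<\infty .
\]
The functions $\ff:\R\to\R^d$ and $A:\R\to\R$ are continuous and vanish at zero, and $A$ is nondecreasing. The flux $\fa:\R^d\to\R^d$ is continuous and satisfies, for some $p\in(1,\infty)$ and $c,C>0$,
\begin{equation}\label{eq:LL}
(\fa(\xi)-\fa(\xi'))\cdot(\xi-\xi')\ge0,\qquad \fa(\xi)\cdot\xi\ge c|\xi|^p,\qquad|\fa(\xi)|\le C(1+|\xi|^{p-1}).
\end{equation}
In particular $\fa(0)=0$. These assumptions hold throughout. They cover scalar conservation laws, as well as the porous medium, Stefan and $p$-Laplace equations with convection and anisotropy. Where $A$ is flat the equation is hyperbolic, and one has to work with the entropy solutions of Carrillo \cite{Car}.

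For $\fa=\mathrm{Id}$, the convergence of two-point finite volume schemes on orthogonal meshes is due to Eymard, Gallou\"et, Herbin, Michel \cite{EGHM} and Michel, Vovelle \cite{MV}; see \cite{KRS} for rates on Cartesian grids. Nonlinear fluxes $\fa$ require a full discrete gradient, such as the one of the DDFV method \cite{DO,ABoH,ABHK}. Andreianov, Bendahmane and Karlsen \cite[Theorem 7.1]{ABK} proved that a DDFV scheme for \eqref{eq:P} converges, for $d=2,3$, under two structural restrictions:
\begin{itemize}
\item the meshes form an orthogonal Delaunay--Vorono\"{\i} pair, and for $d=3$ the faces are triangles containing their circumcentres;
\item $\fa$ is strictly monotone and $\fa(\xi)=k(\xi)\xi$, with a scalar $k(\xi)\simeq|\xi|^{p-2}$.
\end{itemize}
Together they force every numerical diffusive flux to run from the larger value to the smaller one, which gives all the discrete entropy inequalities. The case of non-orthogonal meshes is singled out as an unresolved difficulty in \cite[Section 8]{ABK}. Degenerate parabolic problems have since been treated on general meshes, see \cite{ABeH,AnBH,CG,DE}, but these works concern weak solutions and do not have to select shocks.

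We prove two results.

$\bullet$ \emph{Neither restriction can be dropped for the scheme of \cite{ABK}} (Theorem~\ref{th:counter}). It can miss the entropy solution for a constant diagonal matrix $\fa$ on orthogonal meshes, and for $\fa=\mathrm{Id}$ on non-orthogonal ones. The example has polynomial data and allows any time step.

$\bullet$ \emph{Both restrictions disappear after a local correction of the scheme} (Theorem~\ref{th:main}). Convergence then holds under the assumptions above and no others on the equation, on shape-regular meshes which need not be quasi-uniform, and with no relation between the time step and the mesh size. The correction is explicit, and it adds no viscosity where $A(u)$ is constant. It is not needed on diamonds of the kind used in \cite{ABK}, so the theorem of \cite{ABK} is included. We also improve convergence in $L^s(Q)$ to convergence in $L^s(\Om)$ uniformly in time.

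The correction blends a consistent flux with a monotone one. This idea goes back to flux-corrected transport \cite{Zal}. See \cite{LP,CCL,BJK} for corrections that enforce a maximum principle, and \cite{KHR} for limiters based on entropy production in hyperbolic problems. Our consistent flux includes a stabilization of the type used in \cite{SUSHI}. The difficulty with such a limiter is to prove, without assumptions on the discrete solutions, that it switches off in the limit. Here it can be active near values where $A^{-1}$ is not differentiable, and these may be dense. We show that the discrete energy cannot concentrate on small sets of values, by testing the scheme with primitives of Coifman--Rochberg weights \cite{CR}. Such weights are used in the space variable in \cite{BDS}; we use them in the state variable. The rest of the convergence proof follows the plan of \cite{ABK}, with the weak $BV$ estimate of \cite{EGH} and, for uniformity in time, an argument in the spirit of \cite{DE}.

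Section~\ref{sec:sol} and Appendix A contain the facts on entropy solutions that we need. The schemes are defined in Section~\ref{sec:scheme} and studied in Sections~\ref{sec:calc} and~\ref{sec:prop}. Convergence is proved in Section~\ref{sec:conv}, and the counterexample is constructed in Section~\ref{sec:counter}.

\section{Notions of solution and uniqueness}\label{sec:sol}

To a nondecreasing $\theta:\R\to\R$ we associate the entropy pair
\[
\eta_\theta(u)=\int_0^u\theta(s)\,ds,\qquad \fq_\theta(u)=\theta(u)\ff(u)-\int_0^u\ff(s)\,d\theta(s).
\]
A couple $(\theta,\psi)$ with $0\le\psi\in\mathcal D([0,T)\times\overline\Om)$ is \emph{admissible} if $\theta(0)=0$ or $\psi\in\mathcal D([0,T)\times\Om)$. We set $\sign^+=\one_{(0,\infty)}$ and $\sign^-=-\one_{(-\infty,0)}$. For $\theta=\sign^\pm(\cdot-c)$ one obtains the semi-Kruzhkov pairs, up to additive constants that vanish when $\theta(0)=0$.

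A \emph{process} is a function $\mu\in L^\infty(Q\times(0,1))$ such that $w=A(\mu)$ does not depend on the last variable and belongs to $L^p(0,T;W^{1,p}_0(\Om))$. Integration in the last variable is denoted by $\av\cdot$. We put
\begin{multline*}
\mathcal H_\theta[\psi]=\int_Q\bigl\langle\eta_\theta(\mu)\partial_t\psi+\fq_\theta(\mu)\cdot\nabla\psi-\theta(\mu)\fa(\nabla w)\cdot\nabla\psi+\theta(\mu)S\psi\bigr\rangle\\+\int_\Om\eta_\theta(u_0)\psi(0,\cdot).
\end{multline*}
By the theorems of Helly and Lebesgue, $\mathcal H_\theta[\psi]$ is continuous under pointwise convergence of nondecreasing functions $\theta$.

\begin{defi}
A process $\mu$ is an entropy process solution of \eqref{eq:P} if $\mathcal H_\theta[\psi]\ge0$ for all admissible couples with $\theta=\sign^\pm(\cdot-c)$, $c\in\R$. It is an entropy solution if, in addition, it does not depend on the last variable.
\end{defi}

Taking $|c|$ large gives the weak formulation, so these are the entropy solutions of \cite{ABK}.

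\begin{theo}\label{th:uniq}
There is at most one entropy process solution of \eqref{eq:P}. It is an entropy solution $u$, it satisfies $|u|\le M$, and $u\in C([0,T];L^1(\Om))$ with $u(0)=u_0$.
\end{theo}

Uniqueness is stated in \cite{ABK} for $\fa(\xi)=k(\xi)\xi$, and in \cite{ABKO} for general $\fa$ under some restrictions on $A$. The method of \cite{Car} needs neither assumption in our setting, and we give the proof in Appendix A. Existence will follow from Theorem~\ref{th:main}.

Let $b:A(\R)\to\R$ be a right inverse of $A$; it is increasing. Let $\mathcal J$ be the countable set of values that $A$ takes more than once. For any process, $\nabla w=0$ a.e.\ on $\{w\in\mathcal J\}$, and $\mu=b(w)$ elsewhere.

\begin{lem}\label{lem:chain}
Let $\mu$ be a process and $\chi\in L^{p'}(Q)^d$. Assume that $\partial_t\av\mu+\Div\av{\ff(\mu)}=\Div\chi+S$ weakly, with initial datum $u_0$. Let $\beta$ be Lipschitz and nondecreasing, let $\theta=\beta\circ A$, and let $(\theta,\psi)$ be admissible. Then
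\begin{multline*}
\int_Q\bigl\langle\eta_\theta(\mu)\partial_t\psi+\fq_\theta(\mu)\cdot\nabla\psi\bigr\rangle+\int_Q\beta(w)(S\psi-\chi\cdot\nabla\psi)+\int_\Om\eta_\theta(u_0)\psi(0,\cdot)\\=\int_Q\beta'(w)\,\chi\cdot\nabla w\,\psi .
\end{multline*}
\end{lem}

\begin{proof}
Test the equation with $\beta(w)\psi$. Since $A(\av\mu)=w$, the weak chain rule \cite{AL,CW} shows that the time derivative contributes $-\int_Q\eta_\theta(\av\mu)\partial_t\psi-\int_\Om\eta_\theta(u_0)\psi(0,\cdot)$. Here $\eta_\theta(\av\mu)=\av{\eta_\theta(\mu)}$, because $\eta_\theta$ is affine on $A^{-1}(w)$. For the convection term, write $\fq_\theta(\mu)=\beta(w)\ff(\mu)-\int_0^w\ff(b(r))\beta'(r)\,dr$. The last integral vanishes on $\partial\Om$, and its divergence is $\beta'(w)\av{\ff(\mu)}\cdot\nabla w$.
\end{proof}

By Theorem~\ref{th:uniq}, the values of $A$ outside $[-M,M]$ play no role. \emph{In Sections \ref{sec:scheme}--\ref{sec:conv} we take $A$ constant on $(-\infty,-M]$ and on $[M,\infty)$.} We also extend $S$ by zero for $t>T$.

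\section{DDFV schemes on general meshes}\label{sec:scheme}

\subsection{Meshes and discrete gradient}
Fix $J\ge1$ and weights $\lambda_1,\dots,\lambda_J>0$ with sum $1$. A \emph{mesh} $\T$ consists of the following objects.

$\bullet$ There are $J$ partitions of $\Om$ into polyhedral \emph{volumes} $K$ with \emph{centres} $x_K\in\overline\Om$. Each volume is either \emph{interior} or a \emph{boundary volume}. Boundary volumes have $x_K\in\partial\Om$, and they may be flat, that is, faces lying in $\partial\Om$.

$\bullet$ There is a finite set of planar \emph{interfaces} $\sigma$. Each separates two volumes $K,L$ of one partition, whose weight is denoted by $\lambda_\sigma$. The boundary of every interior volume is partitioned by its interfaces. We write $\nu_\sigma$ for the unit normal from $K$ to $L$, and $d_\sigma=|x_L-x_K|$.

$\bullet$ There is a partition $\mathfrak D$ of $\Om$ into \emph{diamonds}, and every interface is attached to one diamond. We write $\mathcal E_D$ for the set of interfaces attached to $D$, and $\mathcal V_D$ for the set of volumes they separate. We denote by $h_D$ the diameter of the union of $D$, the volumes of $\mathcal V_D$ and their centres.

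Measures are denoted by $m_K,m_\sigma,m_D$. A \emph{discrete function} $v=(v_K)$ defines piecewise constant functions $v^1,\dots,v^J$ on $\Om$. We write $v\in\R^\T_0$ if $v$ vanishes on the boundary volumes. A smooth function $\psi$ is identified with $(\psi(x_K))$. Set $\delta_\sigma v=v_L-v_K$, $\osc_Dv=\max_{\mathcal V_D}v-\min_{\mathcal V_D}v$, and
\begin{equation}\label{eq:grad}
\scal{u,v}=\sum_j\lambda_j\int_\Om u^jv^j,\qquad
\nabla_Dv=\frac1{m_D}\sum_{\sigma\in\mathcal E_D}\lambda_\sigma m_\sigma\,\delta_\sigma v\;\nu_\sigma .
\end{equation}
The second formula expresses discrete duality: $\nabla^\T=(\nabla_D)_D$ is minus the adjoint of the finite volume divergence.

\subsection{Regularity of meshes}
We make three assumptions, with a constant $\varrho\ge1$ that is the same for all meshes considered.

\smallskip\noindent(M1) $\nabla_D\psi=\nabla\psi$ for all affine $\psi$ and all $D$.

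\smallskip\noindent(M2) For all $D$ and all interior $K$,
\[
\sum_{\sigma\in\mathcal E_D}m_\sigma d_\sigma\le\varrho\,m_D,\qquad
\sum_{D':\,K\in\mathcal V_{D'}}m_{D'}\le\varrho\,m_K,\qquad
\sum_{D'}\sum_{\sigma\in\mathcal E_{D'}}m_\sigma h_{D'}\le\varrho .
\]

\noindent(M3) $\mathfrak D$ is split into a set $\Dc$ of \emph{corrected} diamonds and a set $\Dm$ of \emph{monotone} diamonds. If $D\in\Dc$, then
\[
\#\mathcal V_D\le\varrho,\qquad\sum_{\sigma\in\mathcal E_D}m_\sigma h_D\le\varrho\,m_D .
\]
If $D\in\Dm$, then for all $v$ and all $\sigma\in\mathcal E_D$ we have $|\delta_\sigma v|\le\varrho\,d_\sigma|\nabla_Dv|$, and $\fa(\nabla_Dv)\cdot\nu_\sigma$ is a nonnegative multiple of $\delta_\sigma v$.

\begin{rem}\label{rem:ex}
(i) With $\Dc=\mathfrak D$, assumptions (M2) and (M3) only express shape regularity. Formula \eqref{eq:grad} and (M1) hold for the 2D DDFV meshes of \cite{DO,ABoH}, which may be non-orthogonal and have hanging nodes; the weights are $\frac12,\frac12$. They hold for the 3D meshes of \cite{ABHK}, with weights $\frac13,\frac23$, whenever the dual volumes form a partition. In any dimension, one can take $J=1$, the simplices of a triangulation as diamonds, and its barycentric dual cells as volumes. Then $\nabla_D$ is the gradient of the affine interpolant.

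(ii) For the meshes of \cite{ABK} one has $\nabla_Dv\cdot\nu_\sigma=\delta_\sigma v/d_\sigma$ and $\sum_{\mathcal E_D}\lambda_\sigma m_\sigma d_\sigma=d\,m_D$. The last two bounds in (M2) follow from the regularity assumed there. If moreover $\fa(\xi)=k(\xi)\xi$, one can take $\Dm=\mathfrak D$.
\end{rem}

\subsection{Discrete diffusion operator}
For a discrete function $u$ we always write
\[
w=A(u),\qquad z=u+A(u).
\]
On a monotone diamond we use the usual DDFV form $B_D(u;v)=\fa(\nabla_Dw)\cdot\nabla_Dv$.

Let $D\in\Dc$. Fix $\kappa>0$ independent of the mesh, and for $K,L\in\mathcal V_D$ put
\[
\partial_{KL}v=\frac{v_L-v_K}{h_D},\qquad r_{KL}v=\frac{v_L-v_K-\nabla_Dv\cdot(x_L-x_K)}{h_D}.
\]
We define a consistent form and a monotone form by
\begin{align*}
B^{\rm c}_D(w;v)&=\fa(\nabla_Dw)\cdot\nabla_Dv+\kappa\sum_{K,L\in\mathcal V_D}|r_{KL}w|^{p-2}\,r_{KL}w\;r_{KL}v,\\
B^{\rm m}_D(w;v)&=\sum_{K,L\in\mathcal V_D}|\partial_{KL}w|^{p-2}\,\partial_{KL}w\;\partial_{KL}v .
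\end{align*}
Both are linear in $v$ and vanish for constant $v$, so they only move mass between the volumes of $\mathcal V_D$. Write $B^{\rm c}_D(w;v)=\sum_{K\in\mathcal V_D}\Phi_Kv_K$, where $\sum\Phi_K=0$. If $\osc_Dw>0$, then $\Phi\ne0$ by Lemma~\ref{lem:basic} below, and we define the \emph{limiter}
\begin{equation}\label{eq:lim}
\alpha_D=\min\{1,(\mathcal Q_D-1)^+\},\qquad
\mathcal Q_D=\frac{h_D^{1/2}\sum_K\Phi_Kz_K}{(\osc_Dz)^2\sum_K|\Phi_K|}.
\end{equation}
If $\osc_Dw=0$, both forms vanish and we put $\alpha_D=1$. Finally,
\[
B_D(u;v)=\alpha_DB^{\rm c}_D(w;v)+(1-\alpha_D)B^{\rm m}_D(w;v).
\]

\subsection{Convection and penalization}
These terms are the same as in \cite{ABK}. The numerical fluxes $g_\sigma(r,s)$ are nondecreasing in $r$, nonincreasing in $s$, equicontinuous on bounded sets uniformly in $\sigma$ and $\T$, and satisfy $g_\sigma(s,s)=\ff(s)\cdot\nu_\sigma$. We set
\[
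\mathcal C(u;v)=-\sum_\sigma\lambda_\sigma m_\sigma g_\sigma(u_K,u_L)\,\delta_\sigma v,\qquad
\mathcal P(w,v)=\pi_\T\sum_{i<j}\int_\Om(w^i-w^j)(v^i-v^j),
\]
where $\varrho^{-1}\le\pi_\T\max_Dh_D\le\varrho$.

\subsection{The finite volume scheme}
Let $\dt>0$ and $h=\max\{\dt,\max_Dh_D\}\le1$. Let $u^0,S^n\in\R^\T_0$ be given, on interior volumes, by the means of $u_0$ over $K$ and of $S$ over $((n-1)\dt,n\dt)\times K$. For $n\ge1$ we look for $u^n\in\R^\T_0$ such that
\begin{equation}\label{eq:scheme}
\frac1{\dt}\scal{u^n-u^{n-1},v}+\mathcal A(u^n;v)=\scal{S^n,v}\qquad\text{for all }v\in\R^\T_0,
\end{equation}
where
\[
\mathcal A(u;v)=\mathcal C(u;v)+\sum_Dm_DB_D(u;v)+\mathcal P(w,v).
\]
In the situation of Remark~\ref{rem:ex}(ii), this is the scheme of \cite{ABK}. Its solutions are bounded by $M$, so the truncation of $A$ has no effect there.

\section{Elements of discrete calculus}\label{sec:calc}

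Below, $c$ and $C$ are positive constants independent of $\T$ and $\dt$.

\subsection{The diffusion terms}
Put $|v|_D=|\nabla_Dv|$ for $D\in\Dm$ and $|v|_D=h_D^{-1}\osc_Dv$ for $D\in\Dc$. In both cases
\begin{equation}\label{eq:BV}
m_D|\nabla_Dv|\le\sum_{\sigma\in\mathcal E_D}m_\sigma|\delta_\sigma v|\le\varrho^2m_D|v|_D .
\end{equation}
For smooth $\psi$, Taylor's formula and (M1), (M2) give
\begin{equation}\label{eq:cons}
|\psi|_D\le C,\qquad \sup_D|\nabla_D\psi-\nabla\psi|+|r_{KL}\psi|+\pi_\T\|\psi^i-\psi^j\|_\infty^2\le Ch .
\end{equation}

\begin{lem}\label{lem:basic}
There is a continuous function $\Gamma$, with $\Gamma(0)=0$ and $\Gamma(t)\le C(1+t^{p-1})$, such that for all $D,u,v$,
\[
B_D(u;w)\ge c|w|_D^p,\qquad|B_D(u;v)|\le\Gamma(|w|_D)|v|_D,\qquad|\fa(\nabla_Dw)|\le\Gamma(|w|_D).
\]
The same bounds hold for $B^{\rm c}_D$, and $B_D(u;v)$ is continuous in $u$.
\end{lem}

\begin{proof}
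On $\Dc$ we have $|w|_D\le|\nabla_Dw|+\max|r_{KL}w|$ and $|r_{KL}v|\le C|v|_D$. Hence $B^{\rm c}_D$ and $B^{\rm m}_D$ satisfy the bounds, with $\Gamma(t)=Ct^{p-1}+C\max_{|\xi|\le\varrho^2t}|\fa(\xi)|$. The case $D\in\Dm$ is immediate. The limiter is continuous where $\osc_Dw>0$, and both forms tend to zero with $\osc_Dw$.
\end{proof}

We call $\theta$ \emph{regular} if it is constant, or if $\theta(s)=\Theta(s+A(s))$ with $\Theta\in C^2(\R)$, $\inf\Theta'>0$ and $\sup|\Theta''|<\infty$.

\begin{lem}\label{lem:diss}
Let $\theta$ be nondecreasing. Then $B_D(u;\theta(u))\ge0$ in each of the following cases:
\begin{itemize}
\item[(i)] $D\in\Dm$;
\item[(ii)] $\theta$ is constant on $[-M-1,M+1]$;
\item[(iii)] $\theta$ is regular and $h^{1/2}\sup|\Theta''|\le\inf\Theta'$.
\end{itemize}
In case (iii), for smooth $\psi\ge0$ and any value $\theta_D$ of $\theta(u)$ on $\mathcal V_D$,
\begin{equation}\label{eq:leib}
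B_D(u;\theta(u)\psi)\ge\theta_DB_D(u;\psi)-C\,\Gamma(|w|_D)\osc_D\theta(u).
\end{equation}
\end{lem}

\begin{proof}
Increments of $w$ and of $\theta(u)$ never have opposite signs. This gives (i), and also $B^{\rm m}_D(w;\theta(u))\ge0$. It remains to consider $B^{\rm c}_D$ when $\osc_Dw>0$ and $\mathcal Q_D>1$.

Since $\sum\Phi_Kz_K\le\osc_Dz\sum|\Phi_K|$, we then have $\osc_Du\le\osc_Dz\le1$. As $w$ is not constant on $\mathcal V_D$, it follows that $|u_K|\le M+1$ there. This proves (ii). For (iii), Taylor's formula and $\mathcal Q_D>1$ give
\[
\sum\Phi_K\Theta(z_K)\ge\inf\Theta'\sum\Phi_Kz_K-\sup|\Theta''|\,(\osc_Dz)^2\sum|\Phi_K|\ge0 .
\]

To obtain \eqref{eq:leib} on $\Dc$, let $\psi_D$ be a value of $\psi$ on $\mathcal V_D$. Up to a constant, $\theta(u)\psi$ equals $\psi_D\theta(u)+\theta_D\psi+(\theta(u)-\theta_D)(\psi-\psi_D)$, and the seminorm $|\cdot|_D$ of the last term is at most $C\osc_D\theta(u)$. On $\Dm$, write $\delta_\sigma(\theta(u)\psi)=\psi_L\delta_\sigma\theta(u)+\theta(u_K)\delta_\sigma\psi$. The first term gives a nonnegative contribution on each interface. In the second, replace $\theta(u_K)$ by $\theta_D$ and use (M2).
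\end{proof}

\subsection{The convection terms}
The next lemma is classical, cf.\ \cite{EGH,ABK}. With $g_\sigma=g_\sigma(u_K,u_L)$, put
\[
I^\theta_\sigma=\int_{u_K}^{u_L}(\ff(s)\cdot\nu_\sigma-g_\sigma)\,d\theta(s),\qquad
R_\sigma=|g_\sigma-\ff(u_K)\cdot\nu_\sigma|+|g_\sigma-\ff(u_L)\cdot\nu_\sigma| .
\]
By the monotonicity of the numerical flux, $I^\theta_\sigma\ge0$.

\begin{lem}\label{lem:conv}
Let $u\in\R^\T_0$ with $|u|\le2M+1$. Let $\theta$ be continuous and nondecreasing, and let $\psi$ be smooth with $\theta(0)\psi=0$ on $\partial\Om$. Denote by $\psi_\sigma$ the mean of $\psi$ on $\sigma$. Then
\[
\mathcal C(u;\theta(u)\psi)=-\sum_j\lambda_j\int_\Om\fq_\theta(u^j)\cdot\nabla\psi+\sum_\sigma\lambda_\sigma m_\sigma\psi_\sigma I^\theta_\sigma+R,
\]
where $|R|\le C\|\nabla\psi\|_\infty\bigl(\eps+C_\eps h\sum_\sigma m_\sigma I^{\rm Id}_\sigma\bigr)$ for every $\eps>0$.
\end{lem}

\begin{proof}
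The outward normal has zero integral over the boundary of each interior volume. Hence the left-hand side equals
\[
\sum_\sigma\lambda_\sigma m_\sigma\bigl[(g_\sigma-\ff(u_K)\cdot\nu_\sigma)\theta(u_K)\psi_K-(g_\sigma-\ff(u_L)\cdot\nu_\sigma)\theta(u_L)\psi_L\bigr].
\]
Replacing $\psi_K,\psi_L$ by $\psi_\sigma$ costs at most $C\|\nabla\psi\|_\infty\sum_D\sum_{\mathcal E_D}m_\sigma h_DR_\sigma$. The bracket becomes $\psi_\sigma(\delta_\sigma\fq_\theta(u)\cdot\nu_\sigma+I^\theta_\sigma)$, and Green's formula gives the identity, since $\fq_\theta(0)=0$.

By (M2), it remains to show that $R_\sigma\le\eps+C_\eps I^{\rm Id}_\sigma$. Suppose for instance that $u_K<u_L$ and $\ff(u_L)\cdot\nu_\sigma-g_\sigma>\eps/2$. By equicontinuity there is $\delta=\delta(\eps)>0$ such that $g_\sigma(s,s)\ge g_\sigma(s,u_L)>g_\sigma+\eps/4$ for $s\in[u_L-\delta,u_L]$. Thus $u_K<u_L-\delta$ and $I^{\rm Id}_\sigma\ge\delta\eps/4$. The other cases are symmetric, and $R_\sigma$ is bounded.
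\end{proof}

\section{Properties of discrete solutions}\label{sec:prop}

We work on $Q^*=(0,T+1)\times\Om$. For $t\in((n-1)\dt,n\dt]$ we set $u^j_h(t)=(u^n)^j$ and $w^j_h=A(u^j_h)$. If also $x\in D$, we set $\nabla^\T w_h=\nabla_Dw^n$ and $|w|_h=|w^n|_D$.

\subsection{Existence and a priori estimates}

\begin{prop}\label{prop:est}
The scheme has a solution. Every solution satisfies $|u^n|\le2M+1$ and
\begin{equation}\label{eq:energy}
\sum_{n\ge1}\dt\Bigl(\mathcal N(w^n)+\sum_\sigma m_\sigma I^{{\rm Id},n}_\sigma\Bigr)\le C,\qquad
\mathcal N(v):=\sum_Dm_D|v|_D^p+\mathcal P(v,v).
\end{equation}
If $\theta$ is continuous and nondecreasing with $\theta(0)=0$, then
\begin{equation}\label{eq:global}
\scal{\eta_\theta(u^n)-\eta_\theta(u^{n-1}),1}+\dt\sum_Dm_DB_D(u^n;\theta(u^n))\le\dt\,\scal{S^n,\theta(u^n)} .
\end{equation}
\end{prop}

\begin{proof}
For such $\theta$ we have $\mathcal P(w,\theta(u))\ge0$. The computation in Lemma~\ref{lem:conv} with $\psi=1$, which needs no bound on $u$, gives $\mathcal C(u;\theta(u))=\sum\lambda_\sigma m_\sigma I^\theta_\sigma\ge0$.

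Let $c_n=M+1+\sum_{i\le n}\dt\|S^i\|_\infty$, and assume $u^{n-1}\le c_{n-1}$. Take $v=(u^n-c_n)^+$. By Lemma~\ref{lem:diss}(ii), $\mathcal A(u^n;v)\ge0$. Since $u^{n-1}+\dt S^n\le c_n$, we get $\scal{v,v}\le0$. The lower bound is proved in the same way. These bounds persist if $\mathcal A$ is multiplied by a parameter in $[0,1]$, so existence follows from the homotopy invariance of the Brouwer degree.

Inequality \eqref{eq:global} follows from the choice $v=\theta(u^n)$ and the convexity of $\eta_\theta$. Keeping the nonnegative terms $\mathcal C$ and $\mathcal P$, we take first $\theta=A$ and use Lemma~\ref{lem:basic}, then $\theta=\mathrm{Id}+A$ and use Lemma~\ref{lem:diss}(iii). This gives \eqref{eq:energy}.
\end{proof}

By \eqref{eq:BV} and Lemma~\ref{lem:basic}, we also have
\begin{equation}\label{eq:Abound}
|\mathcal A(u^n;v)|\le C\sum_Dm_D(1+|w^n|_D^{p-1})|v|_D+\mathcal P(w^n,w^n)^{1/2}\mathcal P(v,v)^{1/2}.
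\end{equation}

\subsection{Compactness}

\begin{prop}\label{prop:comp}
Along a subsequence $h\to0$, all the $w^j_h$ converge in $L^1(Q^*)$ to the same $w\in L^p(0,T+1;W^{1,p}_0(\Om))$, and $\nabla^\T w_h\rightharpoonup\nabla w$ in $L^p(Q^*)^d$. Moreover, the function equal to $\max_{K\in\mathcal V_D}|w^n_K-w(t,x)|$ on $((n-1)\dt,n\dt]\times D$ tends to zero in $L^1(Q^*)$.
\end{prop}

\begin{proof}
Extend $w^j_h$ by zero outside $\Om$. By \eqref{eq:BV} and \eqref{eq:energy}, it is bounded in $L^1(0,T+1;BV(\R^d))$. Sum \eqref{eq:scheme} over the steps $n+1,\dots,n+k$, with $v=w^{n+k}-w^n$. By \eqref{eq:Abound} and Young's inequality,
\begin{multline*}
\scal{u^{n+k}-u^n,w^{n+k}-w^n}\\\le C\sum_{i=n+1}^{n+k}\dt\bigl(1+\|S^i\|_\infty+\mathcal N(w^i)+\mathcal N(w^n)+\mathcal N(w^{n+k})\bigr).
\end{multline*}
Multiplied by $\dt$ and summed over $1\le n\le(T+2)/\dt$, this is at most $Ck\dt$. By uniform continuity, $|A(r)-A(s)|\le\eps+C_\eps(r-s)(A(r)-A(s))$. Hence
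\[
\|w^j_h(\cdot+\tau)-w^j_h\|_{L^1(Q^*)}\le C\eps+C_\eps\tau
\]
for $\tau=k\dt$, and then for all $\tau>0$, because integrals over whole time cells are piecewise affine in $\tau$. Kolmogorov's theorem gives compactness. The limits coincide, since $\|w^i_h-w^j_h\|^2_{L^2}\le C/\pi_\T$.

For $\Psi\in C^1_c(\R^d)^d$, Green's formula and \eqref{eq:grad}, \eqref{eq:BV} give, at each time,
\[
\Bigl|\sum_j\lambda_j\int_\Om w^j_h\Div\Psi+\int_\Om\nabla^\T w_h\cdot\Psi\Bigr|\le Ch\int_\Om|w|_h .
\]
So the weak limit of $\nabla^\T w_h$, extended by zero, is the gradient in $\R^d$ of the extension of $w$ by zero.

For the last claim, diamonds involving a boundary volume have total measure $O(h)$. On the others, bound the maximum by $|w-\tilde w|+\sum_{K\in\mathcal V_D}|w^n_K-\tilde w(n\dt,x_K)|+o(1)$, where $\tilde w$ is uniformly continuous. By the second bound in (M2), the upper limit of the integral is at most $C\|w-\tilde w\|_{L^1}$, which is arbitrarily small.
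\end{proof}

\subsection{Non-concentration of the energy}
Let $\mathcal I=A(\R)$, a compact interval, and let $I^n_D=[\min_{\mathcal V_D}w^n,\max_{\mathcal V_D}w^n]$. The proof of the next estimate uses nothing about the limiter beyond $0\le\alpha_D\le1$.

\begin{prop}\label{prop:nonconc}
There are $s_0,C>0$ such that, for every measurable $E\subset\mathcal I$ and every $s\in(0,s_0]$,
\[
\sum_{n\dt\le T+2}\dt\sum_{D\in\Dc:\ I^n_D\subset E}m_D|w^n|_D^p\le C\,(s+|E|^s).
\]
\end{prop}

\begin{proof}
We may assume $|E|>0$. Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator on $\R$. By the Coifman--Rochberg theorem \cite{CR}, there is an absolute constant $C_0$ such that the mean of $(\mathcal M\one_E)^{1/2}$ over any interval is at most $C_0$ times its essential infimum on that interval. For $s\le1/2$ put $\omega=(\mathcal M\one_E)^s\le1$. Jensen's inequality and the weak type $(1,1)$ of $\mathcal M$ give
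\begin{equation}\label{eq:A1}
\frac1{|I|}\int_I\omega\le C_0^{2s}\operatorname*{ess\,inf}_I\omega\quad\text{for all intervals }I,\qquad\int_{\mathcal I}\omega\le C|E|^s .
\end{equation}
Let $\beta(r)=\int_0^r\omega$. Summing \eqref{eq:global} with $\theta=\beta\circ A$, we find
\begin{equation}\label{eq:beta}
\sum_{n\dt\le T+2}\dt\sum_Dm_DB_D(u^n;\beta(w^n))\le C\sup_{\mathcal I}|\beta|\le C|E|^s .
\end{equation}
The monotone diamonds give nonnegative terms, and diamonds with $|I^n_D|=0$ give zero. For the others, let $\omega_D$ be the essential infimum of $\omega$ on $I^n_D$. By \eqref{eq:A1}, the oscillation of $r\mapsto\beta(r)-\omega_Dr$ on $I^n_D$ is
\[
\int_{I^n_D}(\omega-\omega_D)\le Cs\,\omega_D|I^n_D| .
\]
Thus $|\beta(w^n)-\omega_Dw^n|_D\le Cs\,\omega_D|w^n|_D$. For $s$ small, Lemma~\ref{lem:basic} yields
\[
B_D(u^n;\beta(w^n))\ge\omega_D\bigl(c|w^n|_D^p-Cs(1+|w^n|_D^p)\bigr)\ge\frac c2\,\omega_D|w^n|_D^p-Cs .
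\]
If $I^n_D\subset E$, then $\omega_D=1$. The claim follows from \eqref{eq:beta}.
\end{proof}

\subsection{Control of the limiter}
Let $U_h\subset Q^*$ be the union of the cells $((n-1)\dt,n\dt]\times D$, $D\in\Dc$, on which $\alpha_D<1$.

\begin{prop}\label{prop:lim}
As $h\to0$, $\one_{U_h}|w|_h\to0$ in measure. Consequently, $\one_{U_h}|w|_h$ and $\one_{U_h}\Gamma(|w|_h)$ tend to zero in $L^1(Q^*)$.
\end{prop}

\begin{proof}
Fix $\gamma>0$. By Lemma~\ref{lem:basic}, $\sum|\Phi_K|\le2h_D^{-1}\Gamma(|w|_D)$ and $\sum\Phi_Kw_K\ge c|w|_D^p$. Hence there is $\eps=\eps(\gamma)\in(0,1)$ such that
\begin{equation}\label{eq:angle}
\sum\Phi_Kw_K\ge2\eps\,\osc_Dw\sum|\Phi_K|\qquad\text{whenever }|w|_D\ge\gamma .
\end{equation}
Fix $\delta>0$. The monotone function $b$ is differentiable a.e. By Egorov's theorem, there are a set $E\subset\mathcal I$ with $|E|\le\delta$, containing a neighbourhood of the endpoints, and numbers $r_0,b_0>0$ with the following property. For $\xi\in\mathcal I\setminus E$ we have $0\le b'(\xi)\le b_0$ and
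\[
|s-b(\xi)-b'(\xi)(A(s)-\xi)|\le\eps|A(s)-\xi|\qquad\text{if }|A(s)-\xi|<r_0 .
\]
Here we use that $s$ lies between the one-sided limits of $b$ at $A(s)$.

Consider a cell with $D\in\Dc$ and $\gamma\le|w^n|_D\le h^{-1/4}$, such that $I^n_D$ contains a point $\xi\notin E$. For $h$ small, $\osc_Dw\le h^{3/4}<r_0$. Therefore, on $\mathcal V_D$,
\[
z_K=\mathrm{const}+(1+b'(\xi))w_K+e_K,\qquad|e_K|\le\eps\osc_Dw .
\]
By \eqref{eq:angle}, $\sum\Phi_Kz_K\ge\eps\osc_Dw\sum|\Phi_K|$. Also $\osc_Dz\le(3+b_0)\osc_Dw$. Thus
\[
\mathcal Q_D\ge\frac{\eps}{(3+b_0)^2h_D^{1/2}|w^n|_D}\ge\frac{\eps\,h^{-1/4}}{(3+b_0)^2}\ge2
\]
for $h$ small, and $\alpha_D=1$.

So on $U_h\cap\{|w|_h\ge\gamma\}$ we have either $|w|_h>h^{-1/4}$ or $I^n_D\subset E$. By \eqref{eq:energy} and Proposition~\ref{prop:nonconc}, this set has measure at most $Ch^{p/4}+C\gamma^{-p}(s+\delta^s)$. Let $h\to0$, then $\delta\to0$, then $s\to0$. Convergence in $L^1$ follows from the bounds in $L^p$ and $L^{p'}$.
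\end{proof}

\subsection{Approximate entropy inequalities}
Set $G_h=(1-\one_{U_h})\nabla^\T w_h$. Given $\theta$, let $\theta_h$ and $o_h$ be equal, on each cell, to one of the values of $\theta(u^n)$ on $\mathcal V_D$ and to $\osc_D\theta(u^n)$, respectively.

\begin{prop}\label{prop:entr}
Let $\theta$ be regular and let $(\theta,\psi)$ be admissible on $Q^*$. Then, as $h\to0$,
\begin{multline}\label{eq:entr}
\sum_j\lambda_j\int_{Q^*}\bigl(\eta_\theta(u^j_h)\partial_t\psi+\fq_\theta(u^j_h)\cdot\nabla\psi+\theta(u^j_h)S\psi\bigr)+\int_\Om\eta_\theta(u_0)\psi(0,\cdot)\\
\ge\int_{Q^*}\theta_h\,\fa(G_h)\cdot\nabla\psi-C\int_{Q^*}\Gamma(|w|_h)\,o_h+o(1).
\end{multline}
\end{prop}

\begin{proof}
Take $v=\dt\,\theta(u^n)\psi^n$ in \eqref{eq:scheme}, with $\psi^n=\psi((n-1)\dt,\cdot)$, and sum over $n$. The time difference is treated by convexity and summation by parts. The discrete data converge in $L^1$ to $u_0$ and $S$. For the convection term we use Lemma~\ref{lem:conv}; by \eqref{eq:energy}, the remainders add up to at most $C\eps+C_\eps h$. By \eqref{eq:cons},
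\[
\mathcal P(w^n,\theta(u^n)\psi^n)\ge-Ch^{1/2}\mathcal P(w^n,w^n)^{1/2},
\]
and the sum of these lower bounds is $O(h^{1/2})$. For the diffusion term we use \eqref{eq:leib}, together with the following consequence of \eqref{eq:cons}:
\[
|B_D(u^n;\psi^n)-\fa(G_h)\cdot\nabla\psi|\le C\,\Gamma(|w|_h)(h+\one_{U_h}).
\]
The right-hand side tends to zero in $L^1(Q^*)$ by Proposition~\ref{prop:lim}.
\end{proof}

\section{Convergence and the main result}\label{sec:conv}

\begin{theo}\label{th:main}
Under the assumptions of Section 1, problem \eqref{eq:P} has a unique entropy solution $u$. Consider any family of meshes satisfying {\rm(M1)--(M3)} and any time steps, with $h\to0$. Then the scheme \eqref{eq:scheme} has solutions, they are uniformly bounded, and any choice of them satisfies
\begin{gather*}
\sup_{0\le t\le T}\|u^j_h(t)-u(t)\|_{L^s(\Om)}\to0\qquad\text{for all }s<\infty\text{ and }j=1,\dots,J,\\
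\nabla^\T w_h\rightharpoonup\nabla A(u)\ \text{ in }L^p(Q)^d,\qquad\fa(\nabla^\T w_h)\rightharpoonup\fa(\nabla A(u))\ \text{ in }L^{p'}(Q)^d .
\end{gather*}
If $\fa$ is strictly monotone, the last two convergences are strong.
\end{theo}

\begin{proof}
Such meshes exist by Remark~\ref{rem:ex}(i). In view of Proposition~\ref{prop:est} and Theorem~\ref{th:uniq}, it suffices to show that every sequence of discrete solutions has a subsequence converging in this way to an entropy solution.

\textbf{(i)} Extract a subsequence as in Proposition~\ref{prop:comp}, along which each $u^j_h$ generates a Young measure $\nu^j$ and $\fa(G_h)\rightharpoonup\chi$ in $L^{p'}(Q^*)^d$. Let $\mu(t,x,\cdot)$ be the quantile function of $\sum\lambda_j\nu^j_{t,x}$. Then $\sum\lambda_jF(u^j_h)\to\av{F(\mu)}$ weakly-$\star$ for every continuous $F$. Since all $w^j_h$ converge strongly to $w$, we have $A(\mu)=w$, so $\mu$ is a process. By Proposition~\ref{prop:lim}, $G_h\rightharpoonup\nabla w$ and $\fa(\nabla^\T w_h)\rightharpoonup\chi$. Taking $\theta\equiv\pm1$ in \eqref{eq:entr}, we obtain
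\[
\partial_t\av\mu+\Div\av{\ff(\mu)}=\Div\chi+S\quad\text{in }Q^*,\qquad\av\mu|_{t=0}=u_0 .
\]

\textbf{(ii)} We identify $\chi$. Let $e_h$ be equal to $c|w|_h^p$ on $U_h$, to $\kappa\sum|r_{KL}w^n|^p$ on the other corrected cells, and to $0$ on the monotone cells. Then
\begin{equation}\label{eq:eh}
B_D(u^n;w^n)\ge\fa(G_h)\cdot G_h+e_h,\qquad|w|_h^p\le C(|G_h|^p+e_h).
\end{equation}
Take $0\le\zeta\in\mathcal D([0,T+1))$ with $\zeta=1$ on $[0,T]$. Multiply \eqref{eq:global} for $\theta=A$ by $\zeta((n-1)\dt)$ and sum. Using Lemma~\ref{lem:chain} on $Q^*$ with $\beta=\mathrm{Id}$, we get
\begin{align*}
\limsup_{h\to0}\int_{Q^*}\zeta\,(\fa(G_h)\cdot G_h+e_h)&\le\int_{Q^*}\bigl(\av{\eta_A(\mu)}\zeta'+Sw\zeta\bigr)+\int_\Om\eta_A(u_0)\\&=\int_{Q^*}\zeta\,\chi\cdot\nabla w .
\end{align*}
Hence, for every $\Xi\in L^p(Q^*)^d$,
\[
\limsup_{h\to0}\int_{Q^*}\zeta\bigl((\fa(G_h)-\fa(\Xi))\cdot(G_h-\Xi)+e_h\bigr)\le\int_{Q^*}\zeta\,(\chi-\fa(\Xi))\cdot(\nabla w-\Xi).
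\]
The left-hand side is nonnegative, so Minty's argument gives $\chi=\fa(\nabla w)$ on $Q$. The choice $\Xi=\nabla w$ gives
\begin{equation}\label{eq:minty}
\Delta_h:=(\fa(G_h)-\fa(\nabla w))\cdot(G_h-\nabla w)\to0,\qquad e_h\to0\qquad\text{in }L^1(Q).
\end{equation}

By \eqref{eq:LL}, $|G_h|^p\le C(\Delta_h+1+|\nabla w|^p)$. Along a subsequence $\Delta_h\to0$ a.e., and if $\fa$ is strictly monotone this forces $G_h\to\nabla w$ a.e. Vitali's theorem then gives convergence in $L^p(Q)^d$. Since $|\nabla^\T w_h-G_h|^p\le Ce_h$, the strong convergences follow.

\textbf{(iii)} We pass to the limit in \eqref{eq:entr}, for $\psi$ supported in $\{t<T\}$. Let $Z=\{w\in\mathcal J\}\cap Q$. On $Z$ we have $\nabla w=0$, so \eqref{eq:eh} and \eqref{eq:minty} give $|w|_h\to0$ in $L^p(Z)$. Hence $\Gamma(|w|_h)\to0$ in $L^1(Z)$, and $Z$ does not contribute to the right-hand side.

On $Q\setminus Z$, the set $A^{-1}(w)$ is the single point $\mu=b(w)$. By the last claim of Proposition~\ref{prop:comp}, all the values $u^n_K$, $K\in\mathcal V_D$, converge to it in measure. Thus $\theta_h\to\theta(\mu)$ and $o_h\to0$ there, boundedly and in measure. We conclude that $\mathcal H_\theta[\psi]\ge0$ for all admissible couples with $\theta$ regular.

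Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. The functions $\Theta_k(z)=H(k(z-c-A(c)))+z/k$ define regular $\theta_k$ that converge pointwise to $\sign^+(\cdot-c)$, and $\theta_k(0)=0$ if $c\ge0$. The case of $\sign^-$ is symmetric. So $\mu$ is an entropy process solution. By Theorem~\ref{th:uniq}, $\mu=u$ is the entropy solution. Every $\nu^j$ is then the Dirac mass at $u$, and $u^j_h\to u$ in $L^1(Q)$.

\textbf{(iv)} It remains to prove uniformity in time. We may assume that $u^j_h(\tau)\to u(\tau)$ in $L^1(\Om)$ for a.e.\ $\tau$; this also holds for $\tau=0$. Since $u$ is continuous in time, it suffices to show that $u^j_h(t_h)\to u(t)$ in $L^2(\Om)$ whenever $t_h\to t$ in $[0,T]$. Choose such a time $\tau<t$, or $\tau=0$ if $t=0$.

Let $\eta=\eta_{\mathrm{Id}+A}$. Sum \eqref{eq:global} between $\tau$ and $t_h$ and use Lemma~\ref{lem:diss}(iii). Letting $h\to0$ and then $\tau\to t$, we get
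\[
\limsup_{h\to0}\sum_j\lambda_j\int_\Om\eta(u^j_h(t_h))\le\int_\Om\eta(u(t)).
\]
Next, sum \eqref{eq:scheme} between the same times, with $v\in\mathcal D(\Om)$. By \eqref{eq:Abound} and \eqref{eq:energy}, $\mathcal A(u^n;v)$ is equi-integrable in time. Hence $\sum\lambda_ju^j_h(t_h)\rightharpoonup u(t)$ in $L^2(\Om)$. We conclude by the inequality $\frac12(r-s)^2\le\eta(r)-\eta(s)-\eta'(s)(r-s)$, applied with $r=u^j_h(t_h)$ and $s=u(t)$.
\end{proof}

\section{On the need for a correction}\label{sec:counter}

By the \emph{uncorrected scheme} we mean the 2D scheme of \cite{ABK}. It is \eqref{eq:scheme} on a primal and a dual mesh, with $B_D(u;v)=\fa(\nabla_Dw)\cdot\nabla_Dv$ on all diamonds and with $A$ not truncated. We use Godunov's fluxes, and either the penalization of \cite{ABK} or none.

\begin{theo}\label{th:counter}
Let $\Om=(-1,1)\times(0,2)$, $T>0$, and
\[
A(u)=(u-1)^+,\qquad\ff(u)=\bigl(0,-4(u(1-u))^+\bigr),\qquad\fa(\xi)=(\Lambda\xi_1,\xi_2),
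\]
where $\Lambda$ is a sufficiently large constant. There exist a polynomial $u_0$, a constant $S$, and a uniformly regular sequence of orthogonal Delaunay--Vorono\"{\i} meshes of size tending to zero, with the following property. For any time steps, the uncorrected scheme has solutions no subsequence of which converges to the entropy solution, even in $\mathcal D'(Q)$. If the time steps are small enough, these are its only solutions.

The same conclusion holds for $\fa(\xi)=\xi$, on a uniformly regular sequence of non-orthogonal meshes of a rectangle.
\end{theo}

The entropy condition allows the region $\{u\ge1\}$ to touch the side $y=0$ only where the diffusive outflow is at least $1$. We construct a boundary row of cells that keeps this region attached when the outflow is $0.98$.

\begin{proof}
The second statement follows from the first by the change of variable $x\mapsto x/\sqrt\Lambda$, which multiplies all areas and fluxes by $\Lambda^{-1/2}$. Uniqueness for small $\dt$ follows from the contraction principle, since the nonlinearities are Lipschitz.

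\textbf{(i) The mesh.} Let $\ell=1/(10k+5)$ with $k\in\mathbb N$ large; in both statements $0\le\pi_\T\le1/\ell$. In this step and the next, lengths are measured in units of $\ell$. Let $y_\sX>2$ be close to $2$. The primal mesh is $10$-periodic in $x$ and symmetric about $x=0$. Its lowest cells are listed below, each with its circumcentre.
\[
\begin{array}{lll}
\sP:&\text{triangle }(0,0),\,(5,0),\,(4,y_\sX)&(5/2,\,y_\sP),\\
\sR:&\text{triangle }(5,0),\,(4,y_\sX),\,(6,y_\sX)&(5,\,y_\sR),\\
\sQ:&\text{pentagon }(0,0),\,(\pm4,y_\sX),\,(\pm4,16/y_\sX)\quad&(0,\,y_\sQ),\\
\sV:&\text{rectangle }(4,6)\times(y_\sX,16/y_\sX)&(5,\,y_\sQ).
\end{array}
\]
Here
\[
y_\sP=\frac{y_\sX^2-4}{2y_\sX},\qquad y_\sR=\frac{y_\sX^2+1}{2y_\sX},\qquad y_\sQ=\frac{y_\sX^2+16}{2y_\sX}.
\]
Above $y=16/y_\sX$ the cells are rectangles, bounded by the lines $x=10i\pm4$ and by equally spaced horizontal lines, with spacing in $[5,6]$. The cells crossed by the lateral sides of $\Om$ are cut in half. All centres are circumcentres, and the dual mesh is the Vorono\"{\i} mesh. Such meshes of inscribed polygons are admitted in \cite[Section 8]{ABK}.

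We call the interior volumes of both meshes \emph{nodes}. The dual nodes at $(10i\pm4,y_\sX)$ are of type $\sX$. Nodes of types $\sQ,\sV,\sX$ are \emph{base nodes}, and those above them are \emph{upper nodes}. The nodes $\sQ,\sV,\sR,\sX$ have widths $8,2,2,5$ away from the lateral sides, and no width exceeds $8$.

We choose $\Lambda$ large, then $y_\sX$ close to $2$, then $\ell$ small. Constants $C$ may depend on $\Lambda$, but not on $y_\sX$, $\ell$ or $\dt$.

\textbf{(ii) The scheme.} At a node $N$ the scheme reads
\[
m_N\frac{u^n_N-u^{n-1}_N}{\dt}=\mathcal F_N(u^n),\qquad\mathcal F_N(u)=\mathcal C_N(u)+\mathcal L_Nw+\mathcal P_Nw+m_NS .
\]
The penalization $\mathcal P_Nw$ is a combination of the differences $w_{N'}-w_N$ with overlapping volumes, with coefficients in $[0,C\ell]$. Godunov's flux is directed downwards, is at most $1$ per unit of horizontal length, and vanishes if the lower state is at least $1$. So $|\mathcal C_N|$ is at most $\ell$ times the width of $N$, and $\mathcal C_N\ge0$ if $u\ge1$ immediately below $N$.

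The diffusion term is $\mathcal L_Nw=\sum c_{NN'}w_{N'}$, with a symmetric negative semidefinite matrix. On every diamond with diagonals parallel to the axes, the fluxes are two-point fluxes with positive coefficients. These coefficients are at least $1/3$ on the links of upper nodes away from $\partial\Om$. The link from $\sP$ to the boundary has coefficient $5/y_\sP$.

The only other diamonds are those of the edges $\sP|\sQ$ and $\sP|\sR$. In the limit $y_\sX=2$, their gradients are
\[
\frac{w_\sX}{10}(2,1)+\frac{2(w_\sQ-w_\sP)}{25}(-1,2)\quad\text{and}\quad\frac{w_\sX}5(-1,2)+\frac{4(w_\sR-w_\sP)}{25}(2,1).
\]
The outward normals, weighted by length, are $(2,-4)$ for $\sQ$, $(-2,-1)$ for $\sR$, and $(-5,-\frac52)$, $(\frac54,-\frac52)$ for $\sX$. With $\gamma=\frac25(\Lambda-1)$, this pair of diamonds contributes
\begin{equation}\label{eq:coef}
\begin{aligned}
&\text{to }\mathcal L_\sQ w:&&\gamma w_\sX-\tfrac4{25}(\Lambda+4)(w_\sQ-w_\sP),\\
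&\text{to }\mathcal L_\sR w:&&\gamma w_\sX-\tfrac4{25}(4\Lambda+1)(w_\sR-w_\sP),\\
&\text{to }\mathcal L_\sX w:&&\gamma(w_\sQ+w_\sR-2w_\sP)-\tfrac54(\Lambda+1)w_\sX .
\end{aligned}
\end{equation}
Its contribution to $\mathcal L_\sP w$ is minus the sum of the first two lines. The coefficients depend continuously on $y_\sX$. At a halved cell $\sR$ the cross coefficient is unchanged, since it depends only on the direction of the edge. Thus \emph{the only negative off-diagonal coefficients are $c_{\sP\sX}=c_{\sX\sP}$.}

\textbf{(iii) A barrier.} Let $\mathcal O\subset\Om$ be a smooth convex domain whose closure meets $\partial\Om$ only on the open lower side, and whose boundary contains $[-\frac23,\frac23]\times\{0\}$. Let $K_0\ge60$ be a large absolute constant. Multiplying a defining function of $\mathcal O$ by a suitable positive function, we find $\phi\in C^\infty(\R^2)$ such that:
\begin{itemize}
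\item $\mathcal O=\{\phi>0\}$;
\item $\phi=F(x)y$ near $[-\frac12,\frac12]\times\{0\}$, where $F\ge0.98$ and $F=0.98$ near $0$;
\item $|\nabla\phi|\ge K_0$ on $\partial\mathcal O\setminus\bigl((-\frac14,\frac14)\times\{0\}\bigr)$.
\end{itemize}
For a base or upper node centred at $(x,y)$, put $\phi_N=\phi(x,y-y_\sQ\ell)$ if it is primal, and $\phi_N=\phi(x,y-y_\sX\ell)$ if it is dual. Base nodes are thus shifted to $y=0$. Define $\uw_N=\phi_N^+$ at upper nodes,
\[
\uw_\sX=\frac{3\ell}\Lambda,\qquad\uw_\sQ=\frac{10\ell}\Lambda,\qquad\uw_\sV=\frac{21\ell}{2\Lambda}\qquad\text{at base nodes with }|x|\le\tfrac12,
\]
and $\uw_N=0$ elsewhere. Let $\mathcal U$ consist of:
\begin{itemize}
\item the nodes where $\uw>0$;
\item the nodes $\sR$ with $|x|\le\frac38$;
\item the base or upper nodes whose upper neighbour has $\uw\ge27\ell$.
\end{itemize}
For $N\in\mathcal U$, let $\omega_N=0$ if $N$ is an upper node or a node $\sV$ whose lower neighbour lies in $\mathcal U$. Otherwise let $\omega_N$ be the width of $N$. Then $\mathcal C_N(u)\ge-\ell\omega_N$ whenever $u\ge1$ on $\mathcal U$. We claim that, for $N\in\mathcal U$,
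\begin{equation}\label{eq:barrier}
\mathcal L_N\uw\ge\ell\omega_N-C\ell^2\ \text{ at upper nodes},\qquad\mathcal L_N\uw\ge\ell\bigl(\omega_N+\tfrac1{10}\bigr)\ \text{ at the others}.
\end{equation}

\emph{Base or upper nodes with $\uw_N=0$.} The upper neighbour contributes at least $9\ell$. The other terms are nonnegative, because $\uw_\sP=0$.

\emph{Upper nodes with $\uw_N>0$.} Since $\mathcal L_N$ vanishes on affine functions, we have $\mathcal L_N\uw\ge-C\ell^2+\sum_{N'\ne N}c_{NN'}\phi_{N'}^-$. This suffices if the lower neighbour is in $\mathcal U$. If it is not, then $\phi_N<27\ell$, and the segment between the two shifted centres meets $\partial\mathcal O$ at a point where $|\nabla\phi|\ge K_0$. The four neighbours of $N$ are at distance at least $2\ell$, so one of them has $\phi_{N'}\le(27-K_0)\ell$. It contributes more than $8\ell$.

\emph{Base nodes with $\frac14\le|x|\le\frac12$.} The upper neighbour contributes $\ell F(x)\ge\ell K_0$ times the width. The diagonal term is at least $-C_1\ell$, with $C_1$ absolute, since $|c_{NN}|$ is at most an absolute multiple of $\Lambda$. So it is enough to take $K_0$ large.

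\emph{Base nodes with $|x|<\frac14$, and nodes $\sR$.} Each $\sQ$ and each $\sR$ receives the contribution \eqref{eq:coef} twice, and each $\sX$ once. Each $\sQ$ has two neighbours $\sV$, and conversely, with coefficient $\frac65\Lambda$ when $y_\sX=2$. Up to errors that vanish as $y_\sX\to2$ and then $\Lambda\to\infty$, we find
\[
\begin{array}{c|l|c}
N&\ell^{-1}\mathcal L_N\uw&\omega_N\\\hline
\sR&2\cdot\frac65=\frac{12}5&2\\[2pt]
\sX&5F+4-\frac{15}4=5F+\frac14&5\\[2pt]
\sQ&8F+2\bigl(\frac65-\frac85+\frac35\bigr)=8F+\frac25&8\\[2pt]
\sV&2F-2\cdot\frac35&0
\end{array}
\]
Since $F\ge0.98$, every margin is at least $0.15$. This proves \eqref{eq:barrier}.

\textbf{(iv) The data and an obstacle problem.} Choose $C_2$ such that $\phi^+\le y\,(0.98+C_2(x^2+y^2))$ for $y\ge0$, and set
\[
u_0=1+y\,\bigl(0.99+C_2(x^2+y^2)\bigr).
\]
We have $|\mathcal P_N\uw|\le C\ell^2$, and $m_N\ge\ell^2$ on $\mathcal U$. So we can fix a constant $S>0$ such that $m_NS$ exceeds the sum of this bound and of the term $C\ell^2$ in \eqref{eq:barrier}. Put
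\[
\tau=\frac{\dt}{\ell^2},\qquad\beta=\frac{5\ell^2}{y_\sP m_\sP},\qquad\vartheta=\frac1{1+\beta\tau}.
\]
Note that $\beta\to\infty$ as $y_\sX\to2$. Let $\uw^n_N=\uw_N+\frac\ell2\vartheta^n$ at the nodes $\sX\in\mathcal U$, and $\uw^n_N=\uw_N$ elsewhere. Let $\underline u^n_N=1+\uw^n_N$ on $\mathcal U$, and $\underline u^n_N=-\infty$ outside $\mathcal U$.

For $\ell$ small we have $u^0\ge\underline u^0$. Indeed, $u^0\ge1$ at all nodes, the centroid of an upper node lies above its shifted centre, and $w^0_N\ge\ell$ at base nodes. Define $u^n$ recursively by
\begin{equation}\label{eq:obst}
u^n_N=\max\Bigl\{\underline u^n_N,\ u^{n-1}_N+\frac{\dt}{m_N}\mathcal F_N(u^n)\Bigr\}.
\end{equation}
To see that a solution exists, replace $\mathcal F$ by $t\mathcal F$, $t\in[0,1]$. Any solution satisfies
\[
\sum_N\bigl(m_N(u^n_N-u^{n-1}_N)-t\dt\,\mathcal F_N(u^n)\bigr)(w^n_N-\uw^n_N)=0,
\]
and $u^n_N=1+w^n_N$ wherever the last factor is nonzero. The convection term is bounded, and the diffusion and penalization matrices are negative semidefinite. This bounds $w^n$, and then $u^n$, uniformly in $t$. The Brouwer degree gives a solution.

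\textbf{(v) The obstacle is inactive.} Fix $\eps\in(0,1)$, independent of $y_\sX$, such that $\eps|c_{\sX\sP}|\le\min\{c_{\sX\sQ},c_{\sX\sR},\frac1{20}\}$. For a node $\sP$ with neighbours $\sQ,\sR$, let $Z^n=w^n_\sQ+w^n_\sR+\ell$. We first prove that
\begin{equation}\label{eq:wP}
w^n_\sP\le\eps Z^n+C_3\ell\vartheta^n,
\end{equation}
where $C_3$ is such that $w^0_\sP\le C_3\ell$. For $N=\sQ,\sR$ we have $\mathcal F_N\ge-C(w_N+\ell)$. Since $A$ is nondecreasing and $1$-Lipschitz, \eqref{eq:obst} gives $Z^{n-1}\le(1+C\tau)Z^n$. The node $\sP$ is unconstrained, and $\mathcal F_\sP\le CZ-5w_\sP/y_\sP$ for small $\ell$, because $c_{\sP\sX}<0$. If $w^n_\sP>0$, then $w^n_\sP-w^{n-1}_\sP\le u^n_\sP-u^{n-1}_\sP$, so by induction
\[
(1+\beta\tau)w^n_\sP\le w^{n-1}_\sP+C\tau Z^n\le(\eps+2C\tau)Z^n+C_3\ell\vartheta^{n-1}.
\]
This proves \eqref{eq:wP} as soon as $\eps\beta\ge2C$.

Now suppose that $u^n_N=\underline u^n_N$ for some $N\in\mathcal U$. Recall that $w^n\ge\uw$ everywhere and $u^n\ge1$ on $\mathcal U$. If $N$ is not of type $\sX$, all its off-diagonal coefficients are nonnegative. By \eqref{eq:barrier} and the choice of $S$,
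\[
\mathcal F_N(u^n)\ge0\ge m_N(u^n_N-u^{n-1}_N)/\dt .
\]
If $N=\sX$, then by \eqref{eq:wP} and $\uw_\sQ\le\ell$,
\begin{align*}
\mathcal L_\sX(w^n-\uw)&\ge c_{\sX\sQ}(w^n_\sQ-\uw_\sQ)+c_{\sX\sR}w^n_\sR-|c_{\sX\sP}|w^n_\sP-C\ell\vartheta^n\\&\ge-\frac\ell{10}-C\ell\vartheta^n .
\end{align*}
Hence $\mathcal F_\sX(u^n)\ge-C\ell\vartheta^n$. On the other hand,
\[
m_\sX\frac{u^n_\sX-u^{n-1}_\sX}{\dt}\le\frac{m_\sX\ell}{2}\,\frac{\vartheta^n-\vartheta^{n-1}}{\dt}\le-\frac\beta2\,\ell\vartheta^n\le\mathcal F_\sX(u^n)
\]
for $\beta$ large. In all cases the maximum in \eqref{eq:obst} is attained by its second argument, so $(u^n)$ solves the uncorrected scheme. For small $\ell$, both its components are at least $1$ on any given compact subset of $\mathcal O$, at all times.

\textbf{(vi) The entropy solution detaches.} Suppose that a subsequence converges in $\mathcal D'(Q)$ to the entropy solution $u$. Then $u\ge1$ on $(0,T)\times\mathcal O$. In a half-disc centred at the origin, $w=u-1$ therefore solves $\partial_tw-\Div\fa(\nabla w)=S$, with $w=0$ on $y=0$. Extend $w-(u_0-1)$ oddly in $y$, and by zero for $t<0$. It solves the same equation with a bounded right-hand side, so its spatial gradient is continuous. Since $\partial_yu_0(0,0)=0.99$, we have $\partial_yw<1$ near $(t,x,y)=(0,0,0)$.

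Take $\theta=\sign^+(\cdot-\frac12)$ and $\psi\ge0$ supported in this neighbourhood, vanishing near $t=0$ but not identically on $y=0$. Here $\fq_\theta(u)=(0,1)$, and integration by parts gives
\[
\mathcal H_\theta[\psi]=\int_{\{y=0\}}(\partial_yw-1)\,\psi\,dx\,dt<0 .
\]
This contradicts the entropy inequality.
\end{proof}

\begin{rem}
The example uses a fixed but large anisotropy, or equivalently a fixed but large distortion of the mesh. We do not know whether the uncorrected scheme can fail under arbitrarily small ones. Theorem~\ref{th:main} gives no rate of convergence, and we do not claim that \eqref{eq:lim} is the most accurate limiter in practice.
\end{rem}

\section*{Appendix A: Proof of Theorem \ref{th:uniq}}

We follow \cite{Car} and \cite[Appendix A]{ABK}. Write $\mathcal H^\pm_c$ for $\mathcal H_\theta$ with $\theta=\sign^\pm(\cdot-c)$. Let $H=\sign^+$ and $H_\eps(r)=\min\{1,r^+/\eps\}$.

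\textbf{(i)} Take $\psi=\psi(t)$ and integrate the entropy inequalities over $\pm c\ge0$ with the weight $|c|^{r-2}$, $r\ge2$. For a.e.\ $t$ this gives
\[
\int_\Om\av{|\mu(t)|^r}\le\int_\Om|u_0|^r+r\int_0^t\!\!\int_\Om\av{|\mu|^{r-1}}|S| .
\]
Hence $\|\mu(t)\|_{L^r}\le\|u_0\|_{L^r}+\int_0^t\|S\|_{L^r}$, and $r\to\infty$ yields $|\mu|\le M$. By the weak formulation, $\av{\mu(t)}\rightharpoonup u_0$ as $t\to0$ outside a null set. With $r=2$ we conclude that $\int_\Om\av{|\mu(t)-u_0|^2}\to0$ in the same sense. From now on, test functions vanish near $t=0$.

\textbf{(ii)} Let $A(c)\notin\mathcal J$. Apply Lemma~\ref{lem:chain} with $\beta(r)=\pm H_\eps(\pm(r-A(c)))$. For admissible $\psi$ we obtain
\begin{equation}\tag{A.1}\label{eq:car}
\mathcal H^\pm_c[\psi]=\lim_{\eps\to0}\int_QH_\eps'(\pm(w-A(c)))\,\fa(\nabla w)\cdot\nabla w\,\psi .
\end{equation}
The integrals are bounded uniformly in $\eps$ and $c$.

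\textbf{(iii)} Let $\mu,\hat\mu$ be entropy process solutions with data $(u_0,S)$ and $(\hat u_0,\hat S)$, written in the variables $X=(t,x)$ and $Y=(s,y)$. Put $\mathbf F(u)=(u,\ff(u))$ and identify $\fa$ with $(0,\fa)$. For $k\in\{-\infty,0\}$ let $\mu_k=\max\{\mu,k\}$ and $v=A(\mu_k)$, and define $\hat\mu_k,\hat v$ likewise. Averaging in both process variables, set
\[
\mathcal K_k(X,Y)=\bigl\langle H(\mu_k-\hat\mu_k)(\mathbf F(\mu_k)-\mathbf F(\hat\mu_k))\bigr\rangle-H(v-\hat v)(\fa(\nabla v)-\fa(\nabla\hat v)).
\]
Let $\Psi(X,Y)\ge0$ be smooth and vanish for $y$ near $\partial\Om$. If $k=-\infty$, let it also vanish for $x$ near $\partial\Om$. Integrate $\mathcal H^+_{\hat\mu_k(Y)}[\Psi(\cdot,Y)]$ in $Y$ and $\hat{\mathcal H}^-_{\mu_k(X)}[\Psi(X,\cdot)]$ in $X$, and average. Use \eqref{eq:car} when $A(c)\notin\mathcal J$, and nonnegativity otherwise. To the sum we add the identity
\begin{multline*}
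\iint H(v-\hat v)\bigl(\fa(\nabla\hat v)\cdot\nabla_x\Psi-\fa(\nabla v)\cdot\nabla_y\Psi\bigr)\\
=-\lim_{\eps\to0}\iint H_\eps'(v-\hat v)\bigl(\fa(\nabla\hat v)\cdot\nabla v+\fa(\nabla v)\cdot\nabla\hat v\bigr)\Psi .
\end{multline*}
There is no boundary term for $k=0$, since $H_\eps(-\hat v)=0$. The terms containing $H_\eps'$ add up to at least the integral of $H_\eps'(v-\hat v)(\fa(\nabla v)-\fa(\nabla\hat v))\cdot(\nabla v-\nabla\hat v)\Psi$ over $\{v\notin\mathcal J\}\times\{\hat v\notin\mathcal J\}$, which is nonnegative. For $c\ge0$ we have
\[
\sign^-(\hat\mu-c)(\mathbf F(\hat\mu)-\mathbf F(c))=H(c-\hat\mu_0)(\mathbf F(c)-\mathbf F(\hat\mu_0))+\sign^-(\hat\mu)\mathbf F(\hat\mu),
\]
and the diffusive flux splits in the same way. Therefore
\begin{align*}
\iint\mathcal K_{-\infty}\cdot(\nabla_X+\nabla_Y)\Psi&\ge-\iint|S(X)-\hat S(Y)|\Psi,\\
\iint\mathcal K_0\cdot(\nabla_X+\nabla_Y)\Psi&\ge-\iint(|S(X)|+2|\hat S(Y)|)\Psi-\hat{\mathcal H}^-_0\Bigl[\int_Q\Psi\,dX\Bigr].
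\end{align*}

\textbf{(iv)} Take $\Psi=\psi(Y)\rho_n(Y-X)$ with mollifiers $\rho_n$, and let $n\to\infty$. The diffusive terms converge because $\nabla v=\nabla\hat v$ a.e.\ on $\{v=\hat v\}$. With $\mathcal I_k[\psi]=\int_Q\mathcal K_k(X,X)\cdot\nabla_X\psi$, we get
\begin{equation}\tag{A.2}\label{eq:kato}
\mathcal I_{-\infty}[\psi]\ge-\int_Q|S-\hat S|\psi\qquad\text{for }0\le\psi\in\mathcal D(Q).
\end{equation}

For $k=0$, the function $\psi$ need not vanish on $\partial\Om$. Indeed, after a partition of unity we can choose $\rho_n$ supported in a cone pointing into $\Om$. Then $\int_Q\Psi\,dX\le\psi$ has compact support in $Q$. The nonnegative distribution $\hat{\mathcal H}^-_0$ is a Radon measure on $(0,T)\times\overline\Om$. Hence $\mathcal I_0[\psi]\ge-\int_Q\psi\,d\mathfrak m$ for a Radon measure $\mathfrak m$ on $(0,T)\times\overline\Om$, where the integral is over the open set $Q$.

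The difference $\mathcal I_{-\infty}-\mathcal I_0$ is the analogue of $\mathcal I_0$ for the pair $(-\hat\mu,-\mu)$, which solves an equation of the same type. So $\mathcal I_{-\infty}$ satisfies a bound of the same form. Let $\xi_\delta\in\mathcal D(\Om)$, $0\le\xi_\delta\le1$, tend to $1$ pointwise. Apply this bound to $\psi(1-\xi_\delta)$, apply \eqref{eq:kato} to $\psi\xi_\delta$, and let $\delta\to0$. Thus \eqref{eq:kato} holds for $\psi=\psi(t)$. Together with (i), this gives for a.e.\ $t$
\[
\int_\Om\av{(\mu(t)-\hat\mu(t))^+}\le\int_\Om(u_0-\hat u_0)^++\int_0^t\!\!\int_\Om|S-\hat S| .
\]
For equal data, it follows that $\mu=\hat\mu=u$ is independent of the process variable.

\textbf{(v)} For a.e.\ $\tau$, the function $u(\tau+\cdot)$ is an entropy solution with data $u(\tau)$ and $S(\tau+\cdot)$. Hence, for a.e.\ $t$,
\[
\|u(t+\tau)-u(t)\|_{L^1(\Om)}\le\|u(\tau)-u_0\|_{L^1(\Om)}+\|S(\tau+\cdot)-S\|_{L^1(Q)} .
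\]
By (i), $u$ has a representative in $C([0,T];L^1(\Om))$ with $u(0)=u_0$. \qed

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.} 183:311--341, 1983.

\bibitem{ABeH} B.~Andreianov, M.~Bendahmane and F.~Hubert. On 3D DDFV discretization of gradient and divergence operators: discrete functional analysis tools and applications to degenerate parabolic problems. \emph{Comput. Methods Appl. Math.} 13:369--410, 2013.

\bibitem{ABHK} B.~Andreianov, M.~Bendahmane, F.~Hubert and S.~Krell. On 3D DDFV discretization of gradient and divergence operators. I. Meshing, operators and discrete duality. \emph{IMA J. Numer. Anal.} 32:1574--1603, 2012.

\bibitem{ABK} B.~Andreianov, M.~Bendahmane and K.~H. Karlsen. Discrete duality finite volume schemes for doubly nonlinear degenerate hyperbolic-parabolic equations. \emph{J. Hyperbolic Differ. Equ.} 7:1--67, 2010; arXiv:0901.0816.

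\bibitem{ABKO} B.~Andreianov, M.~Bendahmane, K.~H. Karlsen and S.~Ouaro. Well-posedness results for triply nonlinear degenerate parabolic equations. \emph{J. Differential Equations} 247:277--302, 2009.

\bibitem{ABoH} B.~Andreianov, F.~Boyer and F.~Hubert. Discrete duality finite volume schemes for Leray--Lions type elliptic problems on general 2D meshes. \emph{Numer. Methods Partial Differential Equations} 23:145--195, 2007.

\bibitem{AnBH} O.~Angelini, K.~Brenner and D.~Hilhorst. A finite volume method on general meshes for a degenerate parabolic convection-reaction-diffusion equation. \emph{Numer. Math.} 123:219--257, 2013.

\bibitem{BJK} G.~R. Barrenechea, V.~John and P.~Knobloch. Analysis of algebraic flux correction schemes. \emph{SIAM J. Numer. Anal.} 54:2427--2451, 2016.

\bibitem{BDS} M.~Bul\'{\i}\v{c}ek, L.~Diening and S.~Schwarzacher. Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems. \emph{Anal. PDE} 9:1115--1151, 2016.

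\bibitem{CCL} C.~Canc\`es, M.~Cathala and C.~Le Potier. Monotone corrections for generic cell-centered finite volume approximations of anisotropic diffusion equations. \emph{Numer. Math.} 125:387--417, 2013.

\bibitem{CG} C.~Canc\`es and C.~Guichard. Convergence of a nonlinear entropy diminishing control volume finite element scheme for solving anisotropic degenerate parabolic equations. \emph{Math. Comp.} 85:549--580, 2016.

\bibitem{Car} J.~Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147:269--361, 1999.

\bibitem{CW} J.~Carrillo and P.~Wittbold. Uniqueness of renormalized solutions of degenerate elliptic-parabolic problems. \emph{J. Differential Equations} 156:93--121, 1999.

\bibitem{CR} R.~R. Coifman and R.~Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.} 79:249--254, 1980.

\bibitem{DO} K.~Domelevo and P.~Omn\`es. A finite volume method for the Laplace equation on almost arbitrary two-dimensional grids. \emph{M2AN Math. Model. Numer. Anal.} 39:1203--1249, 2005.

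\bibitem{DE} J.~Droniou and R.~Eymard. Uniform-in-time convergence of numerical methods for non-linear degenerate parabolic equations. \emph{Numer. Math.} 132:721--766, 2016.

\bibitem{EGH} R.~Eymard, T.~Gallou\"et and R.~Herbin. Finite volume methods. In \emph{Handbook of Numerical Analysis}, Vol.~VII, North-Holland, 2000.

\bibitem{SUSHI} R.~Eymard, T.~Gallou\"et and R.~Herbin. Discretization of heterogeneous and anisotropic diffusion problems on general nonconforming meshes. SUSHI: a scheme using stabilization and hybrid interfaces. \emph{IMA J. Numer. Anal.} 30:1009--1043, 2010.

\bibitem{EGHM} R.~Eymard, T.~Gallou\"et, R.~Herbin and A.~Michel. Convergence of a finite volume scheme for nonlinear degenerate parabolic equations. \emph{Numer. Math.} 92:41--82, 2002.

\bibitem{KRS} K.~H. Karlsen, N.~H. Risebro and E.~B. Storr{\o}sten. On the convergence rate of finite difference methods for degenerate convection-diffusion equations in several space dimensions. \emph{ESAIM Math. Model. Numer. Anal.} 50:499--539, 2016.

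\bibitem{KHR} D.~Kuzmin, H.~Hajduk and A.~Rupp. Limiter-based entropy stabilization of semi-discrete and fully discrete schemes for nonlinear hyperbolic problems. \emph{Comput. Methods Appl. Mech. Engrg.} 389:114428, 2022.

\bibitem{LP} C.~Le Potier. Correction non lin\'eaire et principe du maximum pour la discr\'etisation d'op\'erateurs de diffusion avec des sch\'emas volumes finis centr\'es sur les mailles. \emph{C. R. Math. Acad. Sci. Paris} 348:691--695, 2010.

\bibitem{MV} A.~Michel and J.~Vovelle. Entropy formulation for parabolic degenerate equations with general Dirichlet boundary conditions and application to the convergence of FV methods. \emph{SIAM J. Numer. Anal.} 41:2262--2293, 2003.

\bibitem{Zal} S.~T. Zalesak. Fully multidimensional flux-corrected transport algorithms for fluids. \emph{J. Comput. Phys.} 31:335--362, 1979.

\end{thebibliography}
\end{document}
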